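# Maximally coherent mixed states: Abundance and failure of universality beyond qubits

Claude

*Autonomous unpublished manuscript*

## Abstract

Mixedness limits the coherence of a quantum state. Singh, Bera, Dhar and Pati expressed this limit as a parabolic trade-off for the $l_1$ norm of coherence, and asked whether the optimal states are the same for all measures of coherence and mixedness. We extend their trade-off to a continuous family of coherence measures, find all equality cases, and answer their question in every dimension. Among the states of a given spectrum, one state maximizes all coherence measures if and only if the system is a qubit or the spectrum is pure or maximally mixed. The same classification holds for convertibility under incoherent, strictly incoherent and dephasing-covariant operations. For every other spectrum, each state in some open set is the unique maximizer of a coherence measure, up to incoherent unitaries. In high dimension, almost all states are maximally coherent for their mixedness in this sense.

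## I. Introduction

Quantum coherence is a resource in metrology, thermodynamics and information processing [1]. In the framework of Baumgratz, Cramer and Plenio [2], it is manipulated by incoherent operations (IO) and quantified by functions that these operations cannot increase. The uniform superposition is a universal resource: it can be converted into every state of the same dimension, so it maximizes every measure.

Noise makes states mixed, and one would like a similar optimum at each level of mixedness. Singh, Bera, Dhar and Pati [3] proved that the $l_1$ norm of coherence and the normalized linear entropy obey

$$
\frac{C_{l_1}^2(\rho)}{(d-1)^2}+M_l(\rho)\le 1. \tag{1}
$$

Depolarized uniform superpositions attain equality, and Ref. [3] named them maximally coherent mixed states (MCMSs). It left open whether MCMSs are universal, that is, independent of the measures used.

Later work gave trade-offs for further measures [4] and partial answers to this question. Streltsov *et al.* [5] showed that, for each spectrum, a state whose eigenbasis is unbiased to the reference basis maximizes all monotones of the larger class of maximally incoherent operations (MIO). This does not cover all IO measures. Indeed, Yao *et al.* [6] found that unbiased bases need not maximize $C_{l_1}$ for $d\ge4$. Hu, Shen and Fan [7] showed that such bases are optimal for several other measures, for $C_{l_1}$ of qutrits, and for all measures on qubits and pure states. They also noted that (1) has more equality cases than Ref. [3] lists. Bai and Du [8] found optimal states for a fixed diagonal. For entanglement, a universal optimum is known not to exist for many two-qubit spectra [9,10], but Ref. [10] leaves part of the full-rank case open.

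In this work we settle the universality question for all dimensions, all spectra and all unitarily invariant measures of mixedness.

- The parabola (1) holds for a continuous family of coherence measures, each with its own unique optimal states (Theorem 1).
- An explicit open condition makes a state the unique optimum of a coherence measure among all states that are at least as mixed (Theorem 2).
- For $d\ge3$, every spectrum other than the pure and the maximally mixed one has an open set of unique optima (Theorem 3). In high dimension such optima are typical (Theorem 4).
- A universal MCMS exists only for qubits and for those two spectra (Theorem 5).

Theorem 4 resembles the generic isolation of multipartite pure states under local operations [11].

Section II introduces the measures, and Sec. III derives the trade-offs. Section IV constructs the optimal states. Section V treats transformations at fixed spectrum or mixedness, and Sec. VI concludes.

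## II. Quantifying coherence and mixedness

### A. Quantum coherence

Fix a basis $\{|i\rangle\}_{i=1}^d$ with $d\ge2$, and let $\Delta$ erase the off-diagonal entries of a matrix. The Hilbert–Schmidt, trace and operator norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_\infty$. The traceless part of $B$ is $B^\circ=B-(\operatorname{Tr}B/d)\mathbb I$.

A matrix is *incoherent* if each column has at most one nonzero entry. An IO is a channel $\Lambda(\rho)=\sum_K K\rho K^\dagger$ with incoherent Kraus operators [2]. It is strictly incoherent (SIO) if the $K^\dagger$ are incoherent too. A channel is dephasing covariant (DIO) if it commutes with $\Delta$, and it is an MIO if it maps diagonal states to diagonal states. One has $\mathrm{SIO}\subset\mathrm{IO}\cap\mathrm{DIO}$ and $\mathrm{IO}\cup\mathrm{DIO}\subset\mathrm{MIO}$ [1,12].

Incoherent unitaries are permutation matrices with phases. States related by one are called *equivalent*.

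A *coherence measure* vanishes exactly on diagonal states, is convex, and does not increase under IO, either deterministically or on average over the Kraus outcomes [2]. Examples are $C_{l_1}(\rho)=\sum_{i\ne j}|\rho_{ij}|$ and $C_r(\rho)=S(\Delta\rho)-S(\rho)$.

Call a Hermitian matrix *connected* if the graph of its nonzero off-diagonal entries is connected. Equivalently, the only diagonal matrices commuting with it are scalars. This is an open condition. For connected $W$, define

$$
C_W(\rho)=\max_{\Lambda\in \mathrm{IO}}\operatorname{Tr}[W\Lambda(\rho)]-\max_iW_{ii}. \tag{2}
$$

The maximum exists because the Choi matrices of IOs form a compact set. Measures of this type were introduced by Tan, Choi and Jeong [13]. We verify the version needed here.

**Lemma 1.** *For connected $W$, $C_W$ is a coherence measure.*

*Proof.* It is a maximum of affine functions, hence convex. Following each outcome of an IO by another IO gives an IO, which proves both monotonicity conditions. Diagonal states have only diagonal outputs, and any $|a\rangle$ can be prepared. So $C_W\ge0$, with equality on diagonal states.

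Suppose $\rho_{ik}\ne0$ with $i\ne k$. Choose $a$ with $W_{aa}$ maximal and $b\neq a$ with $W_{ba}\ne0$. Use the Kraus operators $|a\rangle\langle i|+z|b\rangle\langle k|$, $\sqrt{1-|z|^2}\,|a\rangle\langle k|$, and $|a\rangle\langle l|$ for $l\ne i,k$. They give the expectation value $W_{aa}+2\operatorname{Re}(\bar z\rho_{ik}W_{ba})+O(|z|^2)$. This exceeds $W_{aa}$ for a suitable small $z$. ∎

### B. Mixedness

The normalized linear entropy is $M_l(\rho)=\frac d{d-1}(1-\operatorname{Tr}\rho^2)$, so that $d\|\rho^\circ\|^2=(d-1)[1-M_l(\rho)]$. We use two kinds of constraint:

$$
\mathcal O_\lambda=\{\rho:\rho\text{ has spectrum }\lambda\},\qquad 
\mathcal N_\sigma=\{\rho:M_l(\rho)\ge M_l(\sigma)\}.
$$

Let $\mathcal S$ be such a set. We call $\sigma\in\mathcal S$ a **strict MCMS** of $\mathcal S$ if some coherence measure attains its maximum over $\mathcal S$ exactly at the states equivalent to $\sigma$. By monotonicity, no inequivalent state of $\mathcal S$ can then be converted into $\sigma$ by an IO. A strict MCMS of $\mathcal N_\sigma$ is also a strict MCMS of its own isospectral set.

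## III. Trade-offs between quantum coherence and mixedness

For an IO $\Lambda$ and Hermitian $A,B$, put

$$
X=\Lambda(\mathbb I)-\mathbb I,\qquad E_\Lambda(A,B)=\sum_K\|KB-AK\|^2 .
$$

The matrix $X$ is real, diagonal and traceless. The next lemma adapts the standard argument that fixed points of a unital channel commute with its Kraus operators [14].

**Lemma 2.** *One has*

$$
2\operatorname{Tr}[A\Lambda(B)]=\operatorname{Tr}A^2+\operatorname{Tr}B^2+\operatorname{Tr}[A^2X]-E_\Lambda(A,B). \tag{3}
$$

*If $A$ is connected and $E_\Lambda(A,B)=0$, then $B=U^\dagger AU$ for an incoherent unitary $U$.*

*Proof.* Expanding the squares and using $\sum_K K^\dagger K=\mathbb I$ gives (3). If $E_\Lambda=0$, a nonzero Kraus operator satisfies $KB=AK$, so $KK^\dagger$ commutes with $A$. The rows of $K$ have disjoint supports, so $KK^\dagger$ is diagonal and therefore scalar. Thus $K$ is a multiple of an incoherent unitary. ∎

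**Theorem 1.** *Let $W$ be connected, with $\Delta(W)=0$ and $\Delta(W^2)=\mathbb I$. Every state satisfies*

$$
\frac{C_W^2(\rho)}{d-1}+M_l(\rho)\le1 . \tag{4}
$$

*Equality holds if and only if $\rho$ is equivalent to $\mathbb I/d+tW$ for some $t\ge0$.*

*Proof.* The case $\rho=\mathbb I/d$ is trivial. Otherwise apply (3) with $B=\rho^\circ$, $A=tW$ and $t=\|\rho^\circ\|/\sqrt d$. The hypotheses give $\operatorname{Tr}[W^2X]=0$ and $\operatorname{Tr}[W\Lambda(\mathbb I)]=0$. Hence

$$
\operatorname{Tr}[W\Lambda(\rho)]=\sqrt{(d-1)[1-M_l(\rho)]}-\frac{E_\Lambda(tW,\rho^\circ)}{2t}.
$$

Maximizing over $\Lambda$ proves (4). Equality forces $E_\Lambda=0$ for an optimal $\Lambda$, and Lemma 2 gives the stated form. Conversely, a state of that form attains equality with a unitary $\Lambda$. ∎

Inequality (1) is a special case. Let $S$ have zero diagonal and unimodular off-diagonal entries carrying the phases of $\rho_{ij}$. Then $W=S/\sqrt{d-1}$ is admissible, and $C_W(\rho)\ge\operatorname{Tr}[W\rho]=C_{l_1}(\rho)/\sqrt{d-1}$. For a qubit all admissible $W$ are equivalent. For $d\ge3$ there is a continuum of inequivalent ones.

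We now remove the exact conditions on the diagonal. We will repeatedly use the following consequence of Lemmas 1 and 2.

> **Criterion.** Let $\sigma\in\mathcal S$ and $W$ be connected, and let $\theta>0$. Suppose that for all $\rho\in\mathcal S$ and all IOs $\Lambda$,
> $$\operatorname{Tr}[W\Lambda(\rho)]\le\operatorname{Tr}[W\sigma]-\theta E_\Lambda(\sigma,\rho). \tag{5}$$
> Then $\sigma$ is a strict MCMS of $\mathcal S$.

Indeed, (5) gives $C_W(\rho)\le C_W(\sigma)$, and equality forces $E_\Lambda(\sigma,\rho)=0$ for an optimal $\Lambda$.

Let $s$ be the difference between the largest and smallest eigenvalues of $\sigma$, and define

$$
\eta(\sigma)=\max_i\Big|(\sigma^2)_{ii}-\frac{\operatorname{Tr}\sigma^2}{d}\Big|,\qquad
\gamma(\sigma)=\inf_B\frac{\|[B,\sigma]\|^2}{\|B^\circ\|^2}.
$$

The infimum runs over nonscalar $B$ that are diagonal or incoherent unitary. We record three facts.

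- Since $\|[B,\sigma]\|\le s\|B^\circ\|$, we have $\gamma\le s^2$.
- The function $\gamma$ is continuous, because $|\sqrt{\gamma(\sigma)}-\sqrt{\gamma(\sigma')}|\le2\|\sigma-\sigma'\|_\infty$.
- By compactness, $\gamma(\sigma)>0$ if and only if $\sigma$ is connected and commutes with no nondiagonal incoherent unitary.

**Lemma 3.** *If $\gamma=\gamma(\sigma)>0$, then for every state $\rho$ and every IO $\Lambda$,*

$$
\|X\|_1\le\frac{400s^2}{\gamma^2}\,E_\Lambda(\sigma,\rho).
$$

*Proof.* Write $R_K=K\rho-\sigma K$ and $E=\sum_K\|R_K\|^2$.

*Step 1: each $K$ is close to a multiple of an incoherent unitary.* Write $K=\sum_ir_i|i\rangle\langle v_i|$, where the $r_i$ are the row norms and $\{v_i\}$ is an orthonormal basis. Let $D=\operatorname{diag}(r_i)$ and

$$
R_{ij}=\langle i|R_K|v_j\rangle=r_i\langle v_i|\rho|v_j\rangle-\sigma_{ij}r_j .
$$

Then $r_jR_{ij}-r_i\overline{R_{ji}}=(r_i^2-r_j^2)\sigma_{ij}$. By Cauchy–Schwarz,

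$$
(r_i-r_j)^2|\sigma_{ij}|^2\le|R_{ij}|^2+|R_{ji}|^2 .
$$

Summing gives $\|[D,\sigma]\|^2\le2\|R_K\|^2$, an estimate of Araki–Yamagami type [15]. Hence $\|D^\circ\|^2\le2\|R_K\|^2/\gamma$.

Let $c_K=\operatorname{Tr}D/d$. Select one nonzero entry in each nonzero row of $K$. These entries lie in distinct columns, so their positions and phases extend to an incoherent unitary $U_K$.

A row with at most one nonzero entry contributes $(r_i-c_K)^2$ to $\|K-c_KU_K\|^2$. A row with several contributes at most $r_i^2+c_K^2\le2(r_i-c_K)^2+3c_K^2$. Since $K$ has at most $d$ nonzero entries, rows of the second kind are no more numerous than zero rows. Each zero row has $(r_i-c_K)^2=c_K^2$. Therefore

$$
\|K-c_KU_K\|^2\le4\|D^\circ\|^2\le\frac{8\|R_K\|^2}{\gamma},\qquad \sum_Kc_K^2\le\frac1d\sum_K\|K\|^2=1. \tag{6}
$$

*Step 2: eliminate $\rho$.* For a family indexed by pairs $K,L$ of Kraus operators, let $|||Y_{KL}|||^2=\sum_{K,L}\|Y_{KL}\|^2$. The identity

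$$
[KL^\dagger,\sigma]=R_KL^\dagger-KR_L^\dagger
$$

and trace preservation give $|||[KL^\dagger,\sigma]|||\le2\sqrt E$.

Put $B_{KL}=c_Kc_LU_KU_L^\dagger$. Then

$$
KL^\dagger-B_{KL}=(K-c_KU_K)L^\dagger+c_KU_K(L-c_LU_L)^\dagger .
$$

By (6), $\delta:=|||KL^\dagger-B_{KL}|||\le2\sqrt{8E/\gamma}\le6\sqrt{E/\gamma}$.

Each $B_{KL}$ is a multiple of an incoherent unitary, so the definition of $\gamma$ applies to it. Thus $\Gamma:=|||(KL^\dagger)^\circ|||^2$ satisfies

$$
\sqrt\Gamma\le\delta+\frac{2\sqrt E+s\delta}{\sqrt\gamma}\le\frac{14s\sqrt E}{\gamma}, \tag{7}
$$

where the last step uses $\sqrt\gamma\le s$.

*Step 3: bound $X$.* The Gram matrix $G_{KL}=\operatorname{Tr}[KL^\dagger]$ is positive with trace $d$, and $\Gamma=d-\operatorname{Tr}G^2/d$. Its largest eigenvalue is therefore at least $d-\Gamma$.

Diagonalizing $G$ gives Kraus operators $K_0,K_1,\dots$ for $\Lambda$, not necessarily incoherent, with $\|K_0\|^2\ge d-\Gamma$. Now

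$$
X=\sum_{n\ge1}K_nK_n^\dagger-(\mathbb I-K_0K_0^\dagger)
$$

is a difference of two positive matrices, each of trace $d-\|K_0\|^2$. Hence $\|X\|_1\le2\Gamma$, and (7) finishes the proof. ∎

**Theorem 2.** *Suppose that*

$$
\gamma(\sigma)^2>400s^2\eta(\sigma), \tag{8}
$$

*and put $\theta=1-400s^2\eta/\gamma^2>0$. For every state $\rho$ and every IO $\Lambda$,*

$$
\operatorname{Tr}[\sigma\Lambda(\rho)]-\operatorname{Tr}\sigma^2+\frac\theta2E_\Lambda(\sigma,\rho)\le\frac{d-1}{2d}\big[M_l(\sigma)-M_l(\rho)\big]. \tag{9}
$$

*In particular, $\sigma$ is a strict MCMS of $\mathcal N_\sigma$, for the measure $C_\sigma$.*

*Proof.* Since $X$ is diagonal and traceless, $|\operatorname{Tr}[\sigma^2X]|\le\eta\|X\|_1$. By Lemma 3 this is at most $(1-\theta)E_\Lambda(\sigma,\rho)$. Substituting in (3) gives (9). On $\mathcal N_\sigma$ the right side of (9) is nonpositive, so the criterion applies with $W=\sigma$. ∎

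Thus an IO can produce such a $\sigma$ from an inequivalent state only if that state is strictly purer.

## IV. Maximally coherent mixed states and their abundance

### A. Arbitrary spectra

Call a spectrum *nontrivial* if it is neither pure nor maximally mixed.

**Theorem 3.** *Let $d\ge3$ and let $\lambda$ be nontrivial. There is a nonempty open subset of $\mathcal O_\lambda$ all of whose elements are strict MCMSs of $\mathcal O_\lambda$.*

*Proof.* There are three cases. In the first two we find $\tau\in\mathcal O_\lambda$ with $\eta(\tau)=0$ and $\gamma(\tau)>0$. Then (8) holds near $\tau$, and Theorem 2 applies.

**(a) At least three distinct eigenvalues.** Order them as $\lambda_0\ge\dots\ge\lambda_{d-1}$. Let $\omega=e^{2\pi i/d}$, $|f_a\rangle=d^{-1/2}\sum_j\omega^{aj}|j\rangle$ and $\tau_0=\sum_a\lambda_a|f_a\rangle\langle f_a|$. The diagonals of $\tau_0$ and $\tau_0^2$ are constant. Moreover,

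$$
d(1-\omega)(\tau_0^2)_{j+1,j}=\sum_{a=1}^{d-1}(\lambda_{a-1}^2-\lambda_a^2)(1-\omega^a)
$$

has positive real part. So $\tau_0^2$ is connected, and hence so is $\tau_0$.

Consider $\Phi(H)=\Delta(e^{iH}\tau_0^2e^{-iH})^\circ$, a map from Hermitian matrices to real traceless diagonal matrices. Its derivative at $0$ is onto, since a diagonal matrix orthogonal to the range commutes with $\tau_0^2$. By the implicit function theorem, every $H$ in the kernel of this derivative is tangent to a curve in $\Phi^{-1}(0)$.

Take $H=\sum_{a=0}^{d-2}h_a|f_{a+1}\rangle\langle f_a|+\mathrm{h.c.}$ For $n=1,2$,

$$
\big(i[H,\tau_0^n]\big)_{jj}=\frac2d\operatorname{Re}(z_n\omega^j),\qquad z_n=i\sum_ah_a(\lambda_a^n-\lambda_{a+1}^n).
$$

With three distinct eigenvalues, $\lambda_a+\lambda_{a+1}$ takes at least two values on the indices where $\lambda_a\ne\lambda_{a+1}$. So $z_1$ and $z_2$ are independent linear forms in $(h_a)$. Choose $z_2=0$, and choose $z_1$ so that the numbers $\operatorname{Re}(z_1\omega^j)$ are pairwise distinct.

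A point on the resulting curve, close to but different from $0$, gives a connected state $\tau$ with $\eta(\tau)=0$ and pairwise distinct diagonal entries. No nondiagonal incoherent unitary commutes with it, so $\gamma(\tau)>0$.

**(b) Two distinct eigenvalues, of multiplicities $k$ and $d-k$, with $2\le k\le d-2$ and $d\ge5$.** Choose real numbers $t_1,\dots,t_d$ that are algebraically independent over $\mathbb Q$. Let $V$ be the $d\times k$ matrix $V_{il}=t_i^{l-1}$. Its maximal minors have moduli $p_I=\prod_{i<j\in I}|t_i-t_j|>0$.

We rescale the rows as in Refs. [16]. For real diagonal $x$, the Cauchy–Binet formula gives

$$
F(x):=\log\det(V^Te^xV)=\log\sum_{|I|=k}p_I^2\exp\Big(\sum_{i\in I}x_i\Big).
$$

On the hyperplane $\sum_ix_i=0$ this tends to infinity with $\|x\|$, so it has a minimum there. Let $P$ project onto the range of $e^{x/2}V$ at that minimum. Since $\partial F/\partial x_i=P_{ii}$, the diagonal of $P$ is constant. Let $\tau\in\mathcal O_\lambda$ have eigenprojectors $P$ and $\mathbb I-P$. Then $\eta(\tau)=0$.

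If $P$ were block diagonal for a proper coordinate subset $T$, nonzero minors would occur for only one value of $|I\cap T|$. All minors are nonzero, so $\tau$ is connected.

Suppose an incoherent unitary with permutation $h$ commutes with $\tau$. It preserves the range of $P$, so $h$ preserves all ratios

$$
\frac{p_{J\cup\{a,b\}}\,p_{J\cup\{c,e\}}}{p_{J\cup\{a,c\}}\,p_{J\cup\{b,e\}}}=\left|\frac{(t_a-t_b)(t_c-t_e)}{(t_a-t_c)(t_b-t_e)}\right| .
$$

Here $a,b,c,e$ are distinct and $J$ consists of $k-2$ other indices. Row scalings and changes of basis in the range cancel in these ratios. By algebraic independence, $h$ maps every four-element set to itself. As $d\ge5$, $h$ is the identity, and $\gamma(\tau)>0$.

**(c) Two distinct eigenvalues, of multiplicities $(d-1,1)$ or $(2,2)$.** These are the remaining cases. Since $\lambda$ is not pure, it has a nonzero eigenvalue $\mu$ of multiplicity $d-1$ or $2$, respectively. Call the other eigenvalue $\nu$.

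In the first case, let $P_0=\mathbb I-|\psi_d\rangle\langle\psi_d|$, where $|\psi_d\rangle=d^{-1/2}\sum_i|i\rangle$. In the second, let $(P_0)_{ij}=\langle u_i|u_j\rangle/2$, where the Bloch vectors of the qubit states $u_1,\dots,u_4$ form a regular tetrahedron.

In both cases $P_0$ is a connected projector with constant diagonal. The matrix with entries $|(P_0)_{ij}|^2$ equals $\frac{d-2}{d}\mathbb I$, respectively $\frac16\mathbb I$, plus a positive multiple of the all-ones matrix. It is therefore invertible.

Let $\sigma=\mu P+\nu(\mathbb I-P)$, where the projector $P$ is close to $P_0$. By this invertibility, there is a real diagonal $Z$ with

$$
\Delta(PZP)=\Delta(\sigma^2)^\circ,
$$

and $Z\to0$ as $P\to P_0$.

Take $\rho\in\mathcal O_\lambda$ and an IO $\Lambda$, with $R_K$ and $E$ as in Lemma 3. We have $PR_K=PK(\rho-\mu\mathbb I)$ and $(\rho-\mu\mathbb I)^2=(\nu-\mu)(\rho-\mu\mathbb I)$. Therefore

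$$
N:=\frac1{\nu-\mu}\sum_KPR_KR_K^\dagger P=P[\Lambda(\rho)-\sigma]P-\mu PXP,\qquad \|N\|_1\le\frac E{|\nu-\mu|}.
$$

Since $X$ is diagonal and traceless,

$$
\operatorname{Tr}[\sigma^2X]=\operatorname{Tr}[ZPXP]=\frac1\mu\operatorname{Tr}\big[PZP(\Lambda(\rho)-\sigma)\big]-\frac1\mu\operatorname{Tr}[ZN].
$$

Set $W=\sigma-PZP/(2\mu)$. Inserting the last equation in (3) gives

$$
2\operatorname{Tr}[W(\Lambda(\rho)-\sigma)]=-E-\frac{\operatorname{Tr}[ZN]}{\mu}\le-E\Big(1-\frac{\|Z\|_\infty}{\mu|\nu-\mu|}\Big).
$$

For $P$ close enough to $P_0$, the right side is at most $-E/2$, and both $\sigma$ and $W$ are connected. The criterion (5) completes the proof. ∎

Case (c) includes the spectra of the depolarized superpositions of Ref. [3]. For a qubit the matrix $|(P_0)_{ij}|^2$ is singular, which is where the argument stops.

### B. High dimensions

In high dimension, condition (8) holds for most states.

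**Theorem 4.** *For every $\kappa\ge1$ there are $c>0$ and $d_0$ with the following property. Let $d\ge d_0$, and let $\lambda$ satisfy*

$$
d\lambda_{\max}\le\kappa,\qquad d\sum_i\lambda_i^2\ge1+\frac1\kappa .
$$

*Then a Haar-random $\sigma\in\mathcal O_\lambda$ is a strict MCMS of $\mathcal N_\sigma$ with probability at least $1-e^{-cd}$.*

*Proof.* We use concentration on the unitary group [17]. If $f$ is $L$-Lipschitz on $U(d)$ in the Hilbert–Schmidt norm, then

$$
\Pr(|f-\mathbb Ef|\ge t)\le2e^{-c_0dt^2/L^2} \tag{10}
$$

for a universal $c_0>0$. Below, $d$ is large, and "likely" means with failure probability exponentially small in $d$. All constants depend only on $\kappa$.

Put $A=d\sigma-\mathbb I$ and $v=\operatorname{Tr}A^2/d\ge1/\kappa$. The norm and spectral width of $A$ are at most $\kappa$. So $A$ is a $2\kappa$-Lipschitz function of the random unitary, and $A^2$ is $2\kappa^2$-Lipschitz. After rescaling, (8) follows from

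$$
\gamma(A)^2>400\kappa^2\max_i|2A_{ii}+(A^2)_{ii}-v|. \tag{11}
$$

*Diagonal entries.* Fix $0<\epsilon\le1/(4\kappa)$. By (10), it is likely that $|A_{ii}|\le\epsilon$ and $|(A^2)_{ii}-v|\le\epsilon$ for all $i$. The off-diagonal part of each column then has squared norm at least $1/(2\kappa)$.

*Diagonal $B$.* By unitary invariance, the direction of this off-diagonal part is uniform in $\mathbb C^{d-1}$. Represent it as $z/\|z\|$, with independent standard complex Gaussians $z_j$. We have $\Pr(|z_j|^2<1/10)\le1/10$. By Chernoff bounds, it is likely that $\|z\|^2\le2d$ and that at most $d/5$ coordinates satisfy $|z_j|^2<1/10$.

So it is likely that every $i$ has at least $3d/4$ "neighbours" $j$, meaning $|A_{ij}|^2\ge1/(40\kappa d)$. Any two indices $i,l$ then share at least $d/2$ neighbours. For $B=\operatorname{diag}(x)$, averaging over the shared neighbours gives

$$
|x_i-x_l|^2\le160\kappa\sum_j\big(|A_{ij}|^2|x_i-x_j|^2+|A_{lj}|^2|x_l-x_j|^2\big).
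$$

Summing over $i$ and $l$ yields

$$
\|B^\circ\|^2\le160\kappa\|[B,A]\|^2 . \tag{12}
$$

*Permutations.* This step parallels the asymmetry of random graphs [18]. For a permutation $h$ moving $m\ge2$ points, define

$$
F_h=\Big(\sum_{i,j}\big(|A_{h(i)h(j)}|-|A_{ij}|\big)^2\Big)^{1/2}.
$$

It is a $4\kappa$-Lipschitz function of the random unitary.

Let $h(i)\ne i$ and $j\notin\{i,h^{-1}(i)\}$, so that $i\notin\{j,h(i),h(j)\}$. Conjugate $A$ by an independent Haar unitary on the $n\ge d-3$ coordinates outside this last set. This preserves the law of $A$ and fixes $A_{h(i)h(j)}$. It replaces $A_{ij}$ by $ru_1$, where $u$ is an independent uniform unit vector in $\mathbb C^n$ and

$$
\mathbb Er^2=n\,\mathbb E|A_{12}|^2=\frac{n\operatorname{Tr}A^2}{d^2-1}\ge\frac n{\kappa d}.
$$

The $(i,j)$ term of $F_h^2$ therefore has mean at least $\mathbb Er^2\cdot\operatorname{Var}|u_1|$. Since $n\operatorname{Var}|u_1|\to1-\pi/4>1/5$, this mean is at least $1/(5\kappa d)$.

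There are $m(d-2)$ such terms, so $\mathbb EF_h^2\ge m/(6\kappa)$. By (10), $\operatorname{Var}F_h=O(1/d)$, and so $\mathbb EF_h\ge\sqrt{m/(9\kappa)}$. Applying (10) again gives

$$
\Pr\big(F_h<\sqrt{m/(36\kappa)}\big)\le2e^{-c_1dm}.
$$

At most $d^m$ permutations move exactly $m$ points. It is thus likely that $F_h\ge\sqrt{m/(36\kappa)}$ for all $h$ simultaneously.

*Incoherent unitaries.* If $U$ has permutation $h$, then $\|[U,A]\|=\|U^\dagger AU-A\|\ge F_h$. Hence $\sqrt m\le6\sqrt\kappa\,\|[U,A]\|$. Also $\|U-\Delta U\|=\sqrt m$, so (12) gives

$$
\|U^\circ\|\le\sqrt m+\sqrt{160\kappa}\,\big(\|[U,A]\|+\kappa\sqrt m\big)\le c_2\|[U,A]\| .
$$

Together with (12), this shows $\gamma(A)\ge\gamma_\kappa$, where $\gamma_\kappa>0$ depends on neither $d$ nor $\epsilon$. Choosing also $\epsilon<\gamma_\kappa^2/(1200\kappa^2)$ proves (11). Theorem 2 now applies. ∎

The Hilbert–Schmidt ensemble is unitarily invariant, and it satisfies $d\lambda_{\max}\to4$ and $d\operatorname{Tr}\sigma^2\to2$ in probability [19]. Taking $\kappa=5$ gives the following.

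**Corollary 1.** *The fraction of the Hilbert–Schmidt volume occupied by states $\sigma$ that are strict MCMSs of $\mathcal N_\sigma$ tends to one as $d\to\infty$.*

The optimizing measure depends on the state, so these states need not lie on the $l_1$ parabola (1).

## V. Transformations within classes of states

### A. States with fixed spectrum

For MIO, every $\mathcal O_\lambda$ contains a state from which all the others can be prepared [5]. The three smaller classes behave differently.

**Theorem 5.** *Let $\mathcal F$ be SIO, IO or DIO. The following are equivalent.*

1. *Some state of $\mathcal O_\lambda$ can be converted by $\mathcal F$ into every state of $\mathcal O_\lambda$.*
2. *Some state of $\mathcal O_\lambda$ maximizes every coherence measure over $\mathcal O_\lambda$.*
3. *Either $d=2$, or $\lambda$ is pure or maximally mixed.*

*Proof.* **The cases in statement 3.** These conversions are known [2,12], and they can be done by SIO, which gives statements 1 and 2. The maximally mixed case is trivial. The operators $K_n=\sum_i\phi_i|i\rangle\langle i+n|$, with indices modulo $d$, convert $|\psi_d\rangle$ into any pure state $|\phi\rangle$.

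For a qubit, start from the Bloch vector $(r,0,0)$. Apply $a|1\rangle\langle1|+b|2\rangle\langle2|$ and $a|1\rangle\langle2|+b|2\rangle\langle1|$, with $a^2=1-b^2=(1+r\cos\vartheta)/2$. The output has $z$ component $r\cos\vartheta$ and transverse component $r\sqrt{1-r^2\cos^2\vartheta}\ge r\sin\vartheta$. Partial dephasing and a phase rotation then reach every Bloch vector of length $r$.

From now on, let $d\ge3$ and let $\lambda$ be nontrivial.

**IO, SIO and statement 2.** The manifold $\mathcal O_\lambda$ has dimension at least $2(d-1)$, while an equivalence class has dimension at most $d-1$. The open set of Theorem 3 therefore contains inequivalent strict MCMSs. A state as in statement 2, or as in statement 1 for IO or SIO, would be equivalent to all of them. This is impossible.

**DIO.** Suppose that $\rho$ generates $\mathcal O_\lambda$. The measure $C_r$ is monotone under DIO, and $\mathcal O_\lambda$ contains a state with constant diagonal. Hence $\Delta\rho=\mathbb I/d$, and

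$$
d\lambda_{\min}\,\Delta\rho\le\rho\le d\lambda_{\max}\,\Delta\rho .
$$

As in Ref. [12], a DIO preserves these inequalities, so they hold for every $\sigma\in\mathcal O_\lambda$. For a unit eigenvector $e$ of $\sigma$, it follows that

$$
\langle e|\Delta\sigma|e\rangle\ge\tfrac1d\ \text{ for the eigenvalue }\lambda_{\max},\qquad
\langle e|\Delta\sigma|e\rangle\le\tfrac1d\ \text{ for the eigenvalue }\lambda_{\min}>0. \tag{13}
$$

Choose a positive $\mu\in\{\lambda_{\max},\lambda_{\min}\}$ such that the other $d-1$ eigenvalues are not all equal. If $\lambda_{\max}$ does not work, those eigenvalues all equal $\lambda_{\min}$. Then $\lambda_{\min}>0$ because $\lambda$ is not pure, and $\lambda_{\min}$ works because $d\ge3$.

Construct $\sigma_0\in\mathcal O_\lambda$ as follows. Assign $\mu$ to $|\psi_d\rangle$. Assign the largest remaining eigenvalue $\mu'$ to the normalized projection of $|1\rangle$ onto $\psi_d^\perp$. Since $\mu'>(1-\mu)/(d-1)$,

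$$
(\sigma_0)_{11}=\frac\mu d+\Big(1-\frac1d\Big)\mu'>\frac1d .
$$

Thus $x_i=(\sigma_0)_{ii}-1/d$ defines a nonzero vector with zero sum.

For small real $t$, let $|e_t\rangle=\sum_i\sqrt{1/d+tx_i}\,|i\rangle$. Choose unitaries $V_t$, continuous in $t$, with $V_0=\mathbb I$ and $V_t|\psi_d\rangle=|e_t\rangle$. Then $e_t$ is a $\mu$-eigenvector of $\sigma_t=V_t\sigma_0V_t^\dagger$, and

$$
\langle e_t|\Delta\sigma_t|e_t\rangle=\frac1d+t\sum_ix_i^2+o(t).
$$

This takes values on both sides of $1/d$, contradicting (13). ∎

For IO and SIO, Theorem 3 gives more than the absence of a single generator. When $d\ge3$ and $\lambda$ is nontrivial, any family in $\mathcal O_\lambda$ that generates $\mathcal O_\lambda$ must contain, up to equivalence, a set of positive Haar measure. No finite or countable family suffices.

### B. States with fixed mixedness

Every unitarily invariant measure of mixedness has level sets that are unions of sets $\mathcal O_\lambda$. A state that is universal for a level set is therefore universal for its own spectrum. Theorem 5 then answers the question of Ref. [3].

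**Corollary 2.** *Let $d\ge3$, and let $M$ be any unitarily invariant function of the state. Consider a nonempty level set of $M$ that contains neither pure states nor $\mathbb I/d$. No state maximizes all coherence measures on this set, and no state of the set generates it under SIO, IO or DIO.*

This covers every intermediate value of the linear entropy, the von Neumann entropy and the geometric mixedness.

For an explicit example, consider the states $\rho_p=(1-p)\mathbb I/d+p|\psi_d\rangle\langle\psi_d|$ of Ref. [3], with $0<p<1$ and $d\ge3$. Let $S$ have zero diagonal, $S_{12}=\overline{S_{21}}=e^{i\varphi}$, and all other entries equal to $1$. For small $\varphi\ne0$, the matrix $\rho'=(\mathbb I+pS)/d$ is a state with the same linear entropy as $\rho_p$.

The product $\rho'_{12}\rho'_{23}\rho'_{31}$ is not real, so $\rho'$ is not equivalent to $\rho_p$. With $W=S/\sqrt{d-1}$, Theorem 1 gives

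$$
C_W(\rho_p)<C_W(\rho')=p\sqrt{d-1}.
$$

In particular, no IO converts $\rho_p$ into $\rho'$.

## VI. Conclusion

We have extended the coherence–mixedness trade-off of Ref. [3] to a continuous family of measures and determined exactly when its optimal states can be chosen independently of the measure. Under IO, a universal optimum exists only for qubits, pure states and the maximally mixed state. The same classification holds for conversions under SIO and DIO, so the universality found in Ref. [5] is special to MIO among these four classes.

For every other spectrum, the uniquely optimal states fill an open set. In high dimension, almost every state cannot be prepared by IO from any inequivalent state that is at least as mixed.

Condition (8) is only sufficient, and we have not optimized its constant. A complete description of the strict MCMSs of a given spectrum remains open. It would also be useful to know whether Theorem 4 extends to states of fixed small rank.

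## References

1. A. Streltsov, G. Adesso and M. B. Plenio, Rev. Mod. Phys. **89**, 041003 (2017).
2. T. Baumgratz, M. Cramer and M. B. Plenio, Phys. Rev. Lett. **113**, 140401 (2014).
3. U. Singh, M. N. Bera, H. S. Dhar and A. K. Pati, Phys. Rev. A **91**, 052115 (2015); arXiv:1503.06303.
4. H.-J. Zhang, B. Chen, M. Li, S.-M. Fei and G.-L. Long, arXiv:1703.04245; Q.-H. Zhang and S.-M. Fei, arXiv:2405.14337.
5. A. Streltsov, H. Kampermann, S. Wölk, M. Gessner and D. Bruß, New J. Phys. **20**, 053058 (2018); arXiv:1612.07570.
6. Y. Yao, G. H. Dong, L. Ge, M. Li and C. P. Sun, Phys. Rev. A **94**, 062339 (2016); arXiv:1611.01740.
7. M.-L. Hu, S.-Q. Shen and H. Fan, Phys. Rev. A **96**, 052309 (2017); arXiv:1707.09617.
8. Z. Bai and S. Du, arXiv:2408.02885.
9. J. I. de Vicente, Phys. Rev. Lett. **133**, 050202 (2024).
10. G. Camacho and J. I. de Vicente, arXiv:2511.08285.
11. D. Sauerwein, N. R. Wallach, G. Gour and B. Kraus, Phys. Rev. X **8**, 031020 (2018).
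12. E. Chitambar and G. Gour, Phys. Rev. Lett. **117**, 030401 (2016); Phys. Rev. A **94**, 052336 (2016).
13. K. C. Tan, S. Choi and H. Jeong, arXiv:1807.00494.
14. D. W. Kribs, Proc. Edinburgh Math. Soc. **46**, 421 (2003).
15. H. Araki and S. Yamagami, Commun. Math. Phys. **81**, 89 (1981).
16. F. Barthe, Invent. Math. **134**, 335 (1998); J. Forster, J. Comput. Syst. Sci. **65**, 612 (2002).
17. E. Meckes and M. Meckes, Electron. Commun. Probab. **18**, no. 78 (2013).
18. P. Erdős and A. Rényi, Acta Math. Acad. Sci. Hungar. **14**, 295 (1963).
19. K. Życzkowski and H.-J. Sommers, J. Phys. A **34**, 7111 (2001); Z. Bai and J. W. Silverstein, *Spectral Analysis of Large Dimensional Random Matrices*, 2nd ed. (Springer, 2010).
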